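\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{\sc Theorem}
\newtheorem{prop}[subsubsection]{\sc Proposition}
\newtheorem{lemma}[subsubsection]{\sc Lemma}
\newtheorem{cor}[subsubsection]{\sc Corollary}
\newtheorem{defn}[subsubsection]{\sc Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}
\newcommand{\B}{\mathfrak B}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\St}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bun}{\mathsf{Bun}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
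\title[Hecke-flat bundles]{Hecke-flat bundles and Frobenius direct images on moduli of parahoric torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected group of rank $\ell$, and let $\G$ be a parahoric group scheme with generic fibre $G$ on a smooth projective curve $X$, of Iwahori type at a point $x$. The moduli stack of $\G$--torsors is ruled in $\ell+1$ ways by Hecke lines at $x$. We prove, in every characteristic, that the coherent sheaves which are constant along all these rulings are exactly the vector bundles attached to representations of $\prod_{y\neq x}\G(\widehat\cO_y)$, and that irreducible representations correspond to stable bundles. In characteristic $p$ we deduce an analogue of the Andersen--Haboush theorem: the Frobenius direct image of a Steinberg line bundle comes from such a representation. In positive genus the higher direct images vanish, and for odd $p$ we compute the character of the representation.
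\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $k$ of arbitrary characteristic. Let $G$ be a simple, simply connected group of rank $\ell$, with maximal torus $T$, root system $\Phi$, character lattice $X(T)$ and cocharacter lattice $Y(T)$. Choose a finite set $\mathcal R\subset X$ and a weight $\theta_y\in Y(T)\otimes\mathbb Q$ at each $y\in\mathcal R$. These data define a parahoric Bruhat--Tits group scheme $\G$ on $X$, and we write $\B=\Bun_X(\G)$ for the stack of its torsors. Put
\[
m_\alpha=\#\{y\in\mathcal R\mid \alpha(\theta_y)\notin\mathbb Z\},\qquad
n=\dim\B=(g-1)\dim G+\sum_{\alpha>0}m_\alpha .
\]
We fix a point $x\in\mathcal R$ and assume throughout that {\em $\theta_x$ lies in the interior of an alcove}, so that $\G$ is of Iwahori type at $x$. This can always be arranged by passing to a flag bundle over the original stack; see Corollary \ref{bunG}.

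Over $\mathbb C$, Balaji and Seshadri \cite{BS} write $X$ as a quotient of the upper half plane by a Fuchsian group. They show that the stable torsors are the ones coming from irreducible unitary representations of that group. The stack $\B$ is itself a quotient. By Heinloth's uniformization theorem \cite{He},
\[
\B=H\backslash \Fl,\qquad H=\G(X-x),
\]
where $\Fl$ is the affine flag variety. One may therefore ask which vector bundles {\em on the moduli stack} come from representations of $H$, and what these representations are.

There is an evident supply of them. For an effective divisor $D\subset X-x$, let $J_D$ be the smooth connected algebraic group of sections of $\G$ over $D$. Put $J=\varprojlim_D J_D$, so that $J(k)=\prod_{y\ne x}\G(\widehat\cO_y)$. A {\em representation of $J$} is a finite dimensional rational representation $M$ of some $J_D$. Restricting torsors to $D$ gives a $J_D$--torsor on $\B$. The associated vector bundle $\V_M$ is called an {\em evaluation bundle}.

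The intrinsic description of these bundles uses Hecke correspondences. The $\ell+1$ walls of the alcove at $x$ give $\PP^1$--bundles $\pi_i:\B\to\B_i$, $0\le i\le \ell$. We call their fibres {\em lines}.

\begin{defn}
A coherent sheaf $\V$ on $\B$ is {\em Hecke-flat} if, for every $i$, it is the pull-back of a coherent sheaf on $\B_i$.
\end{defn}

Fix positive real numbers $a_0,\dots,a_\ell$. The {\em degree} of a coherent sheaf on $\B$ is $\sum a_id_i$, where $d_i$ is the degree of its determinant on the fibres of $\pi_i$. Slope stability refers to this degree.

\begin{theorem}\label{A}
\mbox{}
\begin{enumerate}
\item A coherent sheaf on $\B$ is Hecke-flat if and only if it is locally free and trivial on every line.
\item The functor $M\mapsto\V_M$ is an equivalence of tensor categories from representations of $J$ to Hecke-flat sheaves on $\B$.
\item Every $\V_M$ is semistable of degree zero. It is stable if and only if $M$ is irreducible.
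\end{enumerate}
\end{theorem}

The main interest of this theorem is that it applies to sheaves which have no visible relation to the points of $X$. Suppose that $k$ has characteristic $p>0$. Let $q=p^e$, and let $F$ denote the $e$-th power of the absolute Frobenius. On the flag variety of $G$, Andersen \cite{An} and Haboush \cite{Ha} proved that the direct image under $F$ of the line bundle of weight $(q-1)\rho$ is trivial. Call a line bundle $\St$ on $\B$ a {\em Steinberg bundle} if it has degree $q-1$ on every line. For odd $p$ the basic example is $\omega_\B^{(1-q)/2}$, where $\omega_\B$ is the canonical bundle. The Frobenius of the stack $\B$ is not representable, so higher direct images have to be considered as well.

\begin{theorem}\label{Bthm}
Let $\St$ be a Steinberg bundle on $\B$.
\begin{enumerate}
\item For every $j\ge0$, the sheaf $R^jF_*\St$ is an evaluation bundle. In particular $F_*\St\simeq\V_M$ for a representation $M$ of $J$, unique up to isomorphism.
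\item If $g\ge1$, then $R^jF_*\St=0$ for $j>0$. Hence for every vector bundle $\F$ on $\B$ and every $j$ there is a $q$--linear bijection
\[
H^j(\B,\V_M\otimes\F)\longrightarrow H^j(\B,\St\otimes F^*\F).
\]
\item Suppose that $g\ge1$, that $p$ is odd and that $\St=\omega_\B^{(1-q)/2}$. Define integers $c_\nu$ by
\begin{equation}\label{char}
\sum_{\nu\in X(T)}c_\nu e^\nu=q^{g\ell}\prod_{\alpha>0}\Bigl(\,\sum_{|j|\le (q-1)/2}e^{j\alpha}\Bigr)^{2g-2+m_\alpha}.
\end{equation}
Then the character of $M$ on the constant torus $T\subset J$ is $\sum_\mu c_{q\mu}e^\mu$. If $p$ does not divide the order of the centre of $G$, then $\dim M=q^n$.
\end{enumerate}
\end{theorem}

The following comments place these statements in context.

\begin{rem}\mbox{}
\begin{enumerate}
\item ({\em The difference from flag varieties}) For $g\ge2$ the representation in Theorem \ref{Bthm}(3) is not trivial. Thus the Frobenius morphism singles out a nonempty finite set of points of $X-x$, those at which $J$ acts nontrivially on $M$. The weights of $M$ stay bounded as $q$ grows (Corollary \ref{bounded}). No genericity is assumed of the curve, and there is no lower bound on $p$ in terms of $G$.

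\item ({\em Conformal blocks}) In characteristic zero, the sections of a line bundle on $\B$ are described as invariants of the Lie algebra of $H$; see \cite{LS}, and \cite{PR2} for the parahoric formulation. In characteristic $p$, Theorem \ref{Bthm} produces $p^n$ independent invariants at the Steinberg weight, which is more than the number of sections (Corollary \ref{blocks}).

\item ({\em Earlier work}) The cohomology of evaluation bundles was studied in characteristic zero by Teleman \cite{Te}. Hecke lines go back to Narasimhan and Ramanan \cite{NR}; for stability of natural sheaves on moduli spaces see \cite{BBN} and, by means of Hecke lines, \cite{WW}. Lemma \ref{triv} is an instance of the familiar principle that triviality can be tested on rational curves, as in \cite{BdS}. Section 3 is a congruence subgroup theorem for algebraic representations of $H$. For abstract representations of elementary Chevalley groups of rank at least two, see Rapinchuk \cite{Ra}. The argument here uses the scheme structure of $H$ and includes rank one. The affine Steinberg weight was studied by Mathieu \cite{Ma}, and Frobenius splitting of moduli of bundles by Mehta and Ramadas \cite{MR} and by Sun and Zhou \cite{SZ}. The passage from $\sum c_\nu e^\nu$ to $\sum c_{q\mu}e^\mu$ is the Frobenius contraction of \cite{GK}. We know of no earlier description of $F_*\St$.

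\item ({\em What is not proved}) The problem behind this work is the K-stability of moduli spaces of bundles \cite[Problem 9(1)]{XZ}, which Cheltsov and Ross \cite{CR} have settled in rank two and odd degree. Frobenius direct images in half the anticanonical degree govern the largest possible value of Pande's Frobenius version of Tian's invariant \cite{Pa}. Our results fall short of that problem. We determine the character of $M$, but neither its support on $X$ nor its decomposition into indecomposable summands, and we draw no conclusion about K-stability.
\end{enumerate}
\end{rem}

\section{Hecke lines and uniformization}

This section collects the facts that we quote, and shows that a Hecke-flat sheaf comes from a representation of $H$.

\subsection{\bf Preliminaries}

\subsubsection{The group scheme}\label{bt}
Fix root homomorphisms $u_\alpha$ such that each pair $u_\alpha,u_{-\alpha}$ comes, up to sign, from the standard unipotent subgroups under a homomorphism $\mathrm{SL}_2\to G$. Signs will play no role. As in \cite{BS}, $\G$ equals $G$ over $X-\mathcal R$, and for $y\in\mathcal R$ with local coordinate $z$,
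\[
\G(\widehat\cO_y)=\bigl\langle T(\widehat\cO_y),\ u_\alpha(z^{-\lfloor\alpha(\theta_y)\rfloor}\widehat\cO_y),\ \alpha\in\Phi\bigr\rangle .
\]
We glue by the identity. Let $\I_\alpha=\cO_X(\sum_y\lfloor\alpha(\theta_y)\rfloor y)$, regarded as a vector group over $X$. By \cite{BT}, $\G$ is smooth and affine with connected fibres, and the product map
\[
\prod_{\alpha<0}\I_\alpha\times T\times\prod_{\alpha>0}\I_\alpha\longrightarrow\G
\]
is an open immersion. Its image is the {\em big cell}.

Moving $\theta_x$ into the interior of the $i$-th wall of its alcove gives a group scheme $\G_i$ and a homomorphism $\G\to\G_i$ which is an isomorphism away from $x$. We put $\B_i=\Bun_X(\G_i)$. Extension of structure group is the $\PP^1$--bundle $\pi_i:\B\to\B_i$.

\subsubsection{Uniformization}\label{unif}
The stacks $\B$ and $\B_i$ are smooth, connected and locally of finite type \cite{He}. They have affine diagonal, since the group schemes are affine.

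Let $S\subset X$ be a finite set with $S\cap\mathcal R=\{x\}$. Put
\[
A_S=\Gamma(X-S,\cO),\qquad I_{\alpha,S}=\Gamma(X-S,\I_\alpha),\qquad H_S(B)=\G(A_S\otimes B)
\]
for a $k$--algebra $B$. Let $\Fl_S$ classify $\G$--torsors with a trivialization over $X-S$, and let $\sigma_S:\Fl_S\to\B$ forget the trivialization. When $S=\{x\}$ we drop the subscript. The ind-scheme $\Fl_S$ is the product of the affine flag variety $\Fl$ with one affine Grassmannian for each point of $S-x$. We use two theorems.

\begin{itemize}
\item[(U)] (Heinloth \cite{He}) Let $Y$ be a scheme of finite type over $k$. Every $\G$--torsor on $X\times Y$ becomes trivial over $(X-x)\times Y'$ for some \'etale cover $Y'\to Y$. Thus $\sigma_S$ is an $H_S$--torsor for the \'etale topology.
\item[(N)] (Faltings \cite{Fa}, Pappas--Rapoport \cite{PR1}) The affine flag variety and the affine Grassmannian of $G$ are the directed unions, as ind-schemes, of their Schubert varieties, and these varieties are normal.
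\end{itemize}

Each Schubert variety is the birational image of a Bott--Samelson variety, which is a tower of $\PP^1$--bundles with sections. In the case of $\Fl$, the fibres of the last projection of the tower map onto lines of $\B$. The restriction of the map to the last section is the Bott--Samelson map of the shorter word. In particular, by (U), {\em any two $k$--points of $\B$ are joined by a chain of lines}.

\subsection{\bf The representation attached to a Hecke-flat sheaf}

\begin{prop}\label{free}
A coherent sheaf $\V$ on $\B$ is Hecke-flat if and only if it is locally free and trivial on every line.
\end{prop}

\begin{proof}
If $\V$ is Hecke-flat, its restriction to each line is free. The dimension of its fibre is then constant along lines, and so takes the same value at all $k$--points of $\B$. As $\B$ is reduced, $\V$ is locally free. Conversely, if a vector bundle $\V$ is trivial on the fibres of $\pi_i$, then $\pi_i^*\pi_{i*}\V\to\V$ is an isomorphism by cohomology and base change.
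\end{proof}

\begin{lemma}\label{triv}
Let $\V$ be a vector bundle on $\B$.
\begin{enumerate}
\item If $\V$ is Hecke-flat, then $\sigma^*\V$ is trivial.
\item If $\sigma_S^*\V$ has trivial pull-back under every morphism $\PP^1\to\Fl_S$, then $\sigma_S^*\V$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a $\PP^1$--bundle with a section. A vector bundle which is trivial on the fibres is the pull-back of its restriction to the section. By induction, in case (1) the pull-back of $\V$ to each Bott--Samelson variety $Z$ is trivial. The same holds in case (2), with $Z$ a product of Bott--Samelson varieties.

Let $f:Z\to Z'$ be the map onto the corresponding Schubert variety, or product of Schubert varieties. By (N) we have $f_*\cO_Z=\cO_{Z'}$. The projection formula then shows that $\V$ is trivial on $Z'$. A trivialization on $Z'$ is determined by its value at the base point. Choosing the same value for all $Z'$ gives compatible trivializations, and by (N) these define a trivialization on the ind-scheme.
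\end{proof}

\subsubsection{The representation $\varrho_S$}\label{rep}
Suppose that $\sigma_S^*\V$ is trivial, and let $M$ be its space of sections. Evaluation at the base point identifies $M$ with the fibre of $\V$ at the trivial torsor. For any $k$--algebra $B$, the sections over $\Fl_S\times\operatorname{Spec}B$ form the module $M\otimes B$. The $H_S$--equivariant structure of $\sigma_S^*\V$ therefore gives a homomorphism of group functors
\[
\varrho_S:H_S\longrightarrow\GL(M),
\]
and $\V$ is the bundle associated with the torsor $\sigma_S$ by $\varrho_S$. The inclusion $\Fl\to\Fl_S$ is $H$--equivariant and lies over $\B$. Hence $\varrho_S$ extends $\varrho$.

\section{The ad\`elic picture of Hecke-flat bundles}

We now show that the representation $\varrho$ of a Hecke-flat bundle factors through some $J_D$. The argument starts on the root groups, passes to infinitesimal points, and reaches arbitrary points after $S$ has been enlarged.

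\subsection{\bf Root groups and congruence subgroups}

\begin{lemma}\label{root}
Let $\varrho_S:H_S\to\GL(M)$ be a homomorphism of group functors, with $M$ finite dimensional. For $\alpha\in\Phi$ put
\[
N_{\alpha,S}=\{f\in I_{\alpha,S}\mid\varrho_S(u_\alpha(f))=1\}.
\]
Then $N_{\alpha,S}$ is a $k$--subspace which is stable under multiplication by $a^2$ for every $a\in A_S$. It contains $cI_{\alpha,S}$ for some nonzero $c\in A_S$. Moreover $\varrho_S$ is trivial on $u_\alpha(N_{\alpha,S}\otimes B)$ for every $k$--algebra $B$.
\end{lemma}

\begin{proof}
Write $N=N_{\alpha,S}$. It is an additive subgroup, and conjugation by $T(k)$ shows that it is stable under scalars. The last assertion follows because each finite dimensional subspace of $N$ is a reduced scheme.

If a finite dimensional subspace $N'\subset I_{\alpha,S}$ meets $N$ trivially, then $\varrho_S\circ u_\alpha$ is an injective morphism $N'\to\GL(M)$. Hence $N$ has codimension at most $(\dim M)^2$.

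Let $f\in N$ and $a\in A_S$. Over $B=k[t]/(t^m)$ the element $1+ta$ is a unit, so $\alpha^\vee(1+ta)\in H_S(B)$. This element conjugates $u_\alpha(f)$ into $u_\alpha((1+ta)^2f)$. Consequently the matrix
\[
\varrho_S\bigl(u_\alpha((1+ta)^2f)\bigr)\in\GL(M\otimes k[t])
\]
is congruent to $1$ modulo every power of $t$, and so equals $1$. Thus $f+2taf+t^2a^2f\in N$ for all $t\in k$, which gives $a^2f\in N$.

Finally take $a$ nonconstant. The quotient $I_{\alpha,S}/N$ is a finite dimensional module over the polynomial ring $k[a^2]$. It is therefore annihilated by a nonzero element $c$ of this ring.
\end{proof}

Call $b\in A$ {\em admissible} if it is nonconstant, vanishes on $\mathcal R-x$, and satisfies $bA\subset I_\alpha$ and $bI_\alpha\subset A$ for all $\alpha$. Every nonzero element of $A$ has an admissible multiple. Given an admissible $b$, let $D$ be the divisor of zeros of $b^2$; it is not zero. For $S$ disjoint from $D$, let $K_S$ be the kernel of the restriction map $\ev:H_S\to J_D$.

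\begin{lemma}\label{cell}
If $\gamma\in K_S(B)$ takes its values in the big cell, then $\gamma$ is a product of elements $u_\alpha(f)$ with $f\in bA_S\otimes B$.
\end{lemma}

\begin{proof}
Since $\gamma$ is trivial on $D$, its root coordinates lie in $b^2I_{\alpha,S}\otimes B\subset bA_S\otimes B$. Since $G$ is simply connected, its torus coordinate is a product, over the simple roots, of elements $\alpha^\vee(c)$ with $c=1+b^2h$ a unit. For these we use the following identity in $\mathrm{SL}_2$:
\[
u_\alpha(bh)\,u_{-\alpha}(b)=u_{-\alpha}(b/c)\,\alpha^\vee(c)\,u_\alpha(bh/c).\qedhere
\]
\end{proof}

\begin{lemma}\label{lift}
The map $\ev:H\to J_D$ is surjective on $k$--points and has sections locally for the Zariski topology.
\end{lemma}

\begin{proof}
The sections of the big cell over $D$ form an open neighbourhood of the identity in $J_D$. It generates $J_D$, since $J_D$ is connected. So it suffices to lift each of its $B$--points to $H(B)$. Root coordinates lift because $X-x$ is affine.

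It remains to lift $\alpha^\vee(c)$ for a unit $c$ of $(A/b^2)\otimes B$. Let $a\in A\otimes B$ lift $c$. Then $a$ is a unit modulo $b^6$, so $ad=1+b^6h$ for some $d,h\in A\otimes B$. The matrix
\[
\begin{pmatrix}a&b^3\\ b^3h&d\end{pmatrix}
\]
has determinant $1$. Over the open set $b\neq0$, where $\G=G$, it defines a section of $\G$ through the homomorphism $\mathrm{SL}_2\to G$ attached to $\alpha$. Over the open set $a\ne0$ we have the section
\[
u_{-\alpha}(b^3h/a)\,\alpha^\vee(a)\,u_\alpha(b^3/a)
\]
of the big cell. The two sections agree on the overlap, and the two open sets cover $(X-x)\times\operatorname{Spec}B$. The resulting element of $H(B)$ restricts to $\alpha^\vee(c)$ on $D$, because $b^3A\subset b^2I_{\pm\alpha}$.
\end{proof}

\subsection{\bf The congruence theorem}

\begin{theorem}\label{cong}
Every Hecke-flat sheaf is an evaluation bundle.
\end{theorem}

\begin{proof}
Let $\V$ be Hecke-flat. By Proposition \ref{free}, Lemma \ref{triv} and \ref{rep}, it is associated with a representation $\varrho:H\to\GL(M)$. By Lemma \ref{root} there is an admissible $b$ with $bA\subset N_\alpha$ for all $\alpha$. Let $D$ and $K_S$ be defined by this $b$.

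\smallskip
{\it Step 1: for $Y$ of finite type over $k$ and $\gamma\in K(Y)$, the morphism $\varrho(\gamma):Y\to\GL(M)$ is locally constant.}

Let $y$ be a closed point of $Y$ and put $B=\cO_{Y,y}/\mathfrak m_y^m$. The element $\gamma(y)^{-1}\gamma\in K(B)$ is the identity modulo a nilpotent ideal. It therefore takes its values in the big cell. By Lemmas \ref{cell} and \ref{root}, it lies in the kernel of $\varrho$. So $\varrho(\gamma)$ is constant on every infinitesimal neighbourhood of $y$, and hence on a Zariski neighbourhood.

\smallskip
{\it Step 2: if $S$ is disjoint from $D$, then $\sigma_S^*\V$ is trivial.}

A morphism $\PP^1\to\Fl_S$ is a torsor on $X\times\PP^1$ with a trivialization $\tau$ over $(X-S)\times\PP^1$. By (U) there are an \'etale cover $Y\to\PP^1$ and a trivialization $\tau'$ over $(X-x)\times Y$. After refining the cover, Lemma \ref{lift} allows us to change $\tau'$ so that it agrees with $\tau$ over $D\times Y$. The two pull-backs of $\tau'$ to $Y\times_{\PP^1}Y$ then differ by a point of $K$. By Step 1, the pull-back of $\V$ to $\PP^1$ is glued from $M\otimes\cO_Y$ by a locally constant cocycle.

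Write this pull-back as $\bigoplus\cO(d_j)$. In characteristic zero it carries a connection, so all $d_j$ vanish. In characteristic $p$, the entrywise $p^m$-th roots of the cocycle form a cocycle. Hence the bundle is a pull-back under every power of Frobenius, and again all $d_j$ vanish. Now apply Lemma \ref{triv}(2).

\smallskip
{\it Step 3: $\varrho$ is trivial on $K(k)$.}

Let $\gamma\in K(k)$. It is the identity on $D$, so it takes its values in the big cell over $X-S$, for some finite set $S\ni x$ disjoint from $D$. By Step 2 and \ref{rep}, $\varrho$ extends to a representation $\varrho_S$ of $H_S$.

The space $N_{\alpha,S}$ contains $bA$ and is stable under multiplication by squares in $A_S$. These squares generate $A_S$ as an $A$--module. Indeed, they include $1$ and they have poles of unbounded order at every point of $S-x$, so the assertion holds after localizing at each maximal ideal of $A$. Therefore $bA_S\subset N_{\alpha,S}$ for all $\alpha$. Lemma \ref{cell} now gives $\varrho(\gamma)=\varrho_S(\gamma)=1$.

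\smallskip
{\it Step 4: descent.}

By Step 3 and Lemma \ref{lift}, we have $\varrho=\bar\varrho\circ\ev$ on $k$--points, for a homomorphism $\bar\varrho:J_D(k)\to\GL(M)$. The local sections of $\ev$ show that $\bar\varrho$ is a morphism. Thus $M$ is a representation of $J_D$.

By (U), there is a smooth atlas $Y\to\B$ which lifts to $\Fl$. Let $\gamma\in H(Y\times_\B Y)$ be the corresponding cocycle. The bundles $\V$ and $\V_M$ are glued from $M\otimes\cO_Y$ by $\varrho(\gamma)$ and by $\bar\varrho(\ev\gamma)$ respectively. These cocycles agree at $k$--points, and $Y\times_\B Y$ is reduced. Hence they are equal.
\end{proof}

\section{Stability and the equivalence of categories}

\subsection{\bf Subsheaves of degree zero}

\begin{prop}\label{sub}
Let $\V$ be Hecke-flat and let $\F\subset\V$ be a coherent subsheaf. Then $\deg\F\le0$. If $\deg\F=0$, the saturation of $\F$ is Hecke-flat.
\end{prop}

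\begin{proof}
Write $\V=\pi_i^*\V_i$, and work over a connected smooth chart of $\B_i$ on which $\pi_i$ is trivial. On the generic fibre of $\pi_i$, the sheaf $\F$ is a subsheaf of a trivial bundle on $\PP^1$. So $d_i\le0$ for each $i$.

If $\deg\F=0$, then every $d_i$ vanishes. On the generic fibre we then have $\F=U\otimes\cO$, for a subspace $U$ of the generic stalk of $\V_i$. Let $\F_i\subset\V_i$ be the saturated subsheaf with generic stalk $U$. Smooth pull-back preserves torsion-freeness, so $\pi_i^*\F_i$ is saturated in $\V$. It is therefore the saturation $\overline\F$ of $\F$. It follows that $\pi_i^*\pi_{i*}\overline\F\to\overline\F$ is an isomorphism for each $i$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{A}}

Part (1) is Proposition \ref{free}.

An evaluation bundle is Hecke-flat, because $\G$ and $\G_i$ agree away from $x$. Thus $M\mapsto\V_M$ is a faithful tensor functor with values in Hecke-flat sheaves. It is essentially surjective by Theorem \ref{cong}. A morphism $\V_M\to\V_{M'}$ pulls back on $\Fl$ to a constant linear map $M\to M'$ which commutes with $H(k)$. We may assume that both representations factor through $J_D$, with $D$ defined by an admissible $b$. By Lemma \ref{lift} the linear map is then $J_D$--equivariant. This proves (2).

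Semistability is the first assertion of Proposition \ref{sub}. By its second assertion and by (2), the saturated subsheaves of degree zero in $\V_M$ are exactly the bundles $\V_{M'}$ for subrepresentations $M'\subset M$. This proves (3). \qed

\section{The Frobenius direct image and the main theorem}

From now on $k$ has characteristic $p>0$, $q=p^e$, and $\St$ is a Steinberg bundle.

\subsection{\bf Descent along Hecke lines}

\subsubsection{The Frobenius of a smooth stack}\label{frob}
Let $Y\to\B$ be a smooth affine chart, and put $\mathcal Y=Y\times_{\B,F}\B$. The relative Frobenius $Y\to\mathcal Y$ of this chart is finite, flat and surjective. Its composite with the projection $\mathcal Y\to Y$ is the Frobenius of $Y$. So the terms of the \v Cech nerve of $Y\to\mathcal Y$ are finite over $Y$.

The restrictions to $Y$ of the higher direct images under $F$ are computed by the corresponding \v Cech complex, whose terms are coherent. Hence $R^jF_*$ preserves coherence. This description also shows that $F$ is quasi-compact and quasi-separated, so that flat base change applies to it. The same remarks hold for $\B_i$.

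\begin{prop}\label{desc}
The sheaf $R^jF_*\St$ is Hecke-flat for every $j$.
\end{prop}

\begin{proof}
Fix $i$ and let $F_i$ be the Frobenius of $\B_i$. Let $\pi':\B'\to\B_i$ be the base change of $\pi_i$ by $F_i$. Then $F$ factors as
\[
\B\xrightarrow{\ f\ }\B'\xrightarrow{\ F'\ }\B .
\]
Here $f$ is the relative Frobenius of the $\PP^1$--bundle $\pi_i$, which is finite and flat, and $F'$ is the base change of $F_i$ by $\pi_i$.

On a fibre of $\pi'$, the vector bundle $f_*\St$ is the Frobenius direct image of $\cO_{\PP^1}(q-1)$. By the projection formula, its twist by $\cO(-1)$ has the cohomology of $\cO_{\PP^1}(-1)$, which vanishes. So $f_*\St$ is trivial on each fibre, and $f_*\St=\pi'^*\mathcal N$ for a vector bundle $\mathcal N$ on $\B_i$. Flat base change along $\pi_i$ now gives
\[
R^jF_*\St=R^jF'_*\pi'^*\mathcal N=\pi_i^*R^jF_{i*}\mathcal N.\qedhere
\]
\end{proof}

In particular these sheaves are locally free on the connected stack $\B$. Their ranks can therefore be read off at a single point, which we now choose.

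\subsection{\bf A torsor with reductive automorphism group}

\begin{lemma}\label{point}
Suppose $g\ge1$. There is a $T$--bundle whose associated $\G$--torsor $\E$ has automorphism group scheme $T$. In the tangent space $H^1(X,\operatorname{ad}\E)$, the weight $0$ has multiplicity $g\ell$. For each $\alpha>0$, the multiplicities of $\alpha$ and $-\alpha$ add up to $2g-2+m_\alpha$. There are no other weights.
\end{lemma}

\begin{proof}
The lattice $Y(T)$ is the coroot lattice. Hence there is $\delta\in Y(T)$ such that $\eta=\delta+\sum_y\theta_y$ lies in a Weyl translate of the closed fundamental alcove. This means that $|\alpha(\eta)|\le1$ for all roots $\alpha$.

Let $\E$ be induced from a general $T$--bundle of degree $\delta$. Then
\[
\operatorname{ad}\E=(\mathfrak t\otimes\cO_X)\oplus\bigoplus_{\alpha\in\Phi}L_\alpha,\qquad
\deg L_\alpha=\alpha(\delta)+\sum_y\lfloor\alpha(\theta_y)\rfloor .
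\]
Since $\alpha(\theta_x)\notin\mathbb Z$, we have $\deg L_\alpha<\alpha(\eta)\le1$. Thus $L_\alpha$ is a general line bundle of degree at most $0$. As $g\ge1$, it has no sections, and $h^1(L_\alpha)=g-1-\deg L_\alpha$. The assertion on weights follows from $\deg L_\alpha+\deg L_{-\alpha}=-m_\alpha$.

The group scheme $\operatorname{Aut}\E$ contains $T$ and has Lie algebra $H^0(\operatorname{ad}\E)=\mathfrak t$. So it is smooth with identity component $T$, and every automorphism normalizes $T$. The Iwahori subgroup at $x$ meets the normalizer of $T$ only in $T(\widehat\cO_x)$. Hence an automorphism is a rational map $X\to T$. It is regular at every point, and therefore constant.
\end{proof}

\subsection{\bf Proof of Theorem \ref{Bthm}}

Part (1) follows from Proposition \ref{desc} and Theorem \ref{A}.

Assume $g\ge1$, and let $\E$ be as in Lemma \ref{point}. We use the slice theorem of Alper, Hall and Rydh \cite[Theorem 1.1]{AHR}, which applies to a point with linearly reductive stabilizer on a stack locally of finite type with affine diagonal. It gives an affine $T$--scheme $Y$ with a fixed point $o$, and an affine \'etale morphism $[Y/T]\to\B$ which sends $o$ to $\E$ and identifies the stabilizers. The scheme $Y$ is smooth, and its tangent space at $o$ is $H^1(X,\operatorname{ad}\E)$.

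The Frobenius square of a representable \'etale morphism is cartesian, so we may compute on $[Y/T]$. For the chart $Y\to[Y/T]$, the stack $\mathcal Y$ of \ref{frob} is $[Y/T_q]$, where $T_q$ is the kernel of the $q$-th power map of $T$. Therefore
\[
(R^jF_*\St)|_Y=H^j\bigl(T_q,\,F_*(\St|_Y)\bigr).
\]
The group scheme $T_q$ is diagonalizable, so this sheaf vanishes for $j>0$. Being locally free, $R^jF_*\St$ then vanishes on all of $\B$. The Leray spectral sequence and the projection formula complete the proof of (2).

Since taking $T_q$--invariants is exact, the fibre of $F_*\St$ at $\E$ is
\begin{equation}\label{fibre}
\bigl(\St\otimes\cO_{Y,o}/\mathfrak m_o^{[q]}\bigr)^{T_q},
\end{equation}
where $\mathfrak m_o^{[q]}$ is generated by the $q$-th powers of elements of $\mathfrak m_o$. The automorphism group of $\E$ acts on this fibre through $T/T_q\simeq T$; in other words, the weights in \eqref{fibre} are to be divided by $q$. On the other hand, trivializing the $T$--bundle over $D$ identifies the fibre of $\V_M$ at $\E$ with $M$, on which $T$ acts as the constant torus.

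Now let $\St=\omega_\B^{(1-q)/2}$. Let $\beta_1,\dots,\beta_{n+\ell}$ be the weights of the tangent space of $Y$ at $o$, and choose local coordinates of weights $-\beta_s$. The fibre of $\St$ at $o$ has weight $\frac{q-1}2\sum\beta_s$. The monomials with all exponents less than $q$ form a basis of $\cO_{Y,o}/\mathfrak m_o^{[q]}$. So the character of $\St\otimes\cO_{Y,o}/\mathfrak m_o^{[q]}$ is
\[
\prod_s\ \sum_{|j|\le(q-1)/2}e^{j\beta_s}.
\]
By Lemma \ref{point} this is the right side of \eqref{char}. Taking $T_q$--invariants retains the weights in $qX(T)$, which gives the character formula.

Every root occurs, up to sign, among the $\beta_s$, because $m_\alpha\ge1$. If $p$ does not divide the order of the centre, the roots generate $X(T)/qX(T)$. The homomorphism
\[
(\mathbb Z/q)^{n+\ell}\longrightarrow X(T)/qX(T),\qquad (j_s)\longmapsto\sum j_s\beta_s,
\]
is then surjective. Its kernel has $q^n$ elements, so $\dim M=q^n$. \qed

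\subsection{\bf Consequences}

In this subsection $\mathcal R=\{x\}$, $g\ge1$, $p$ is odd and $\St=\omega_\B^{(1-q)/2}$. We take $\theta_x$ in the fundamental alcove, so that $\B$ is the stack of $G$--bundles with a Borel reduction at $x$. For a $G$--module $V$ and a point $y\in X$, let $V_y$ be the vector bundle associated with the fibre at $y$ of the universal $G$--bundle. Let $L(\lambda)$ be the simple $G$--module of highest weight $\lambda$.

\begin{cor}\label{bounded}
The bundle $F_*\St$ and all its Frobenius pull-backs are semistable. The bundle $F_*\St$ has a filtration whose quotients are stable bundles of the form
\[
\bigotimes_{y\ne x}L(\lambda_y)_y,
\]
where $\sum_y\lambda_y$ lies in the convex hull of the Weyl orbit of $(2g-1)\rho$. In particular, the weights $\lambda_y$ and the number of nontrivial factors are bounded independently of $q$.
\end{cor}

\begin{proof}
A Frobenius pull-back of a Hecke-flat sheaf is Hecke-flat, so the first assertion follows from Theorem \ref{A}. For the second, take a composition series of $M$. The reductive quotient of $J_D$ is a product of copies of $G$, so each composition factor is a tensor product of modules $L(\lambda_y)$. The sum $\sum\lambda_y$ is a weight of $M$. By \eqref{char} it lies in $(2g-1)\sum_{\alpha>0}[-\frac\alpha2,\frac\alpha2]$, which is the stated convex hull.
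\end{proof}

The parahoric structure can be removed at the price of inserting the Steinberg module $\mathrm{St}=L((q-1)\rho)$.

\begin{cor}\label{bunG}
On the stack $\Bun_X(G)$, with canonical bundle $\omega$, we have
\[
RF_*\bigl(\omega^{(1-q)/2}\otimes\mathrm{St}_x\bigr)\simeq\V_M .
\]
\end{cor}

\begin{proof}
Let $\pi:\B\to\Bun_X(G)$ be the flag bundle. The bundle $\V_M$ is defined on $\Bun_X(G)$, since $x\notin D$. By Kempf's vanishing theorem and the irreducibility of the Steinberg module (see \cite{An,Ha}), we have $R\pi_*\cO=\cO$ and $R\pi_*\St=\omega^{(1-q)/2}\otimes\mathrm{St}_x$. Apply $R\pi_*$ to the isomorphism $RF_*\St\simeq\pi^*\V_M$, and use $\pi F=F\pi$.
\end{proof}

\begin{cor}\label{blocks}
Suppose also that $g\ge2$, that $q=p$, and that $p$ does not divide the order of the centre of $G$. Let $\mathfrak h=\mathfrak g\otimes\Gamma(X-x,\cO)$ be the Lie algebra of $H$. Then
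\[
\dim H^0(\B,\St)\ <\ p^n\ \le\ \dim H^0(\Fl,\sigma^*\St)^{\mathfrak h}.
\]
\end{cor}

\begin{proof}
By Theorems \ref{A} and \ref{Bthm}, the left side is the dimension of the space of $J$--invariants in $M$. All exponents in \eqref{char} equal $2g-1\ge3$, and $3(p-1)/2\ge p$. Hence $c_{p\alpha}>0$ for every root $\alpha$. So $M$ is not trivial, which gives the first inequality.

Pull the adjunction map $F^*\V_M\to\St$ back to $\Fl$. This gives an $H$--equivariant linear map
\[
M^{(1)}\longrightarrow H^0(\Fl,\sigma^*\St),
\]
where $H$ acts on the Frobenius twist $M^{(1)}$ by the entrywise $p$-th power of $\varrho$. In particular $\mathfrak h$ acts trivially on $M^{(1)}$. By Lemma \ref{lift}, the kernel of this map is the twist of a $J$--subrepresentation $M'\subset M$. The map $F^*\V_{M'}\to\St$ is then zero. By adjunction the inclusion $\V_{M'}\to F_*\St$ is zero, so $M'=0$. This gives the second inequality.
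\end{proof}

\begin{example}
Let $G=\mathrm{SL}_2$, with positive root $\alpha$. For $g=1$ the only weight of $M$ is $0$, and $F_*\St$ has rank $q$. For $g=2$ we have $n=4$, and the character of $M$ is
\[
\frac{q^2(3q^2+1)}4+\frac{q^2(q^2-1)}8\,(e^\alpha+e^{-\alpha}).
\]
Let $V$ be the standard representation. Then $F_*\St$ is an iterated extension of trivial line bundles and of exactly $q^2(q^2-1)/8$ other bundles. Each of the latter is of the form $V_y\otimes V_{y'}$ with $y\ne y'$, or of the form $(\operatorname{Sym}^2V)_y$.
\end{example}

\end{document}
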